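\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[a4paper,lmargin=3cm,rmargin=3cm,tmargin=4cm,bmargin=4cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\free}[1]{\mathcal{F}(#1)}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title[Partitions of unity and approximation properties]{Partitions of unity and approximation properties of Lipschitz-free spaces over properly metrisable spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
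Let $T$ be a locally compact, separable and metrisable space, and let $\cM^T$ be the space of its compatible proper metrics, with the topology of uniform convergence. Smith and Talimdjioski proved that the metrics whose Lipschitz-free space has the metric approximation property are dense in $\cM^T$. We give a short proof, in which one adds to the given metric a series of pseudometrics coming from partitions of unity. We also shorten the proof of their theorem that, for uncountable $T$, the metrics whose free space fails the approximation property are dense. Finally, we show that the first set of metrics is residual for every $T$, which answers the residuality question in their paper.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with base point $x_0$. The real Lipschitz functions on $M$ that vanish at $x_0$ form a Banach space $\Lip_0(M)$, normed by the Lipschitz constant. The evaluation functionals $\delta_x$, $x\in M$, span a subspace of $\Lip_0(M)^*$ whose closure is the \emph{Lipschitz-free space} $\free{M,d}$. Up to isometry, it is independent of $x_0$. Our reference for these spaces is \cite{weaver}.

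Free spaces may or may not have approximation properties, even when $M$ is \emph{proper}, meaning that its closed balls are compact. The metric approximation property (MAP) holds when $M$ is a finite-dimensional normed space \cite{GK}, and when $M$ is countable and proper \cite{dalet}. In contrast, the approximation property (AP) fails for a certain compact convex set \cite{GO}, and for a certain metric on the Cantor space \cite{HLP}. Godefroy asked which behaviour is typical among the metrics on the Cantor space \cite[Problem 6.6]{survey}, and Talimdjioski showed that the MAP is \cite{cantor}.

Smith and Talimdjioski \cite{ST} took up the question for an arbitrary \emph{properly metrisable} space $T$, that is, a locally compact, separable and metrisable one. Following them, we write $\cM^T$ for the set of proper metrics inducing the topology of $T$, give it the topology of uniform convergence on $T^2$, and put
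\begin{align*}
\cA^{T,1}&=\{d\in\cM^T \;:\; \free{T,d}\text{ has the MAP}\},\\
\cA^T_f&=\{d\in\cM^T \;:\; \free{T,d}\text{ fails the AP}\}.
\end{align*}
The main purpose of this note is to give a simple proof of their first theorem.

\begin{theorem}[{\cite[Theorem 1.1]{ST}}]\label{thm:dense}
For every properly metrisable $T$, the set $\cA^{T,1}$ is dense in $\cM^T$.
\end{theorem}

The proof in \cite{ST} rests on a lemma that simultaneously extends a metric and the Lipschitz functions from a closed subset, by means of a Dugundji system. The lemma is applied along an increasing sequence of nets, the metrics converge because $\cM^T$ is completely metrisable, and the extension operators are composed infinitely many times.

We keep the plan of perturbing the metric repeatedly so as to suit operators built from partitions of unity, but we extend nothing. A partition of unity assigns to each point $x$ a probability $p_x$ supported near $x$, and we simply add to the metric a multiple of the total variation distance between $p_x$ and $p_y$. The error made on replacing $\delta_x-\delta_y$ by the corresponding difference of averages is proportional to this same distance, so the added term pays for it. The resulting proof is a single estimate, and the only topological tool is the existence of partitions of unity.

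The companion theorem also has a short proof.

\begin{theorem}[{\cite[Theorem 1.2]{ST}}]\label{thm:fail}
For every uncountable properly metrisable $T$, the set $\cA^T_f$ is dense in $\cM^T$.
\end{theorem}

As in \cite{ST}, we start from the example in \cite{HLP} and use Dugundji's theorem to extend a metric, an idea that goes back to Toru\'nczyk \cite{torunczyk}. The saving comes from placing the example on a Cantor set of small diameter, which removes the need to partition it or to enlarge it to a net.

The set $\cA^{T,1}$ is known to be residual when $T$ is zero-dimensional \cite[Proposition 1.3]{ST}, and when $T$ is compact and strongly countable-dimensional \cite{scd}. The general case is asked in \cite[Problem 3.1]{ST}. Our method settles it; to our knowledge the result is new, for instance, for the Hilbert cube.

\begin{theorem}\label{thm:residual}
For every properly metrisable $T$, the set $\cA^{T,1}$ is residual in $\cM^T$, and hence $\cA^T_f$ is meagre.
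\end{theorem}

Section \ref{sec:prelim} fixes notation and proves three elementary lemmas. Section \ref{sec:proofs} contains the proofs of the three theorems, which are independent of one another, and closes with a problem.

\section{Notation and preliminary results}\label{sec:prelim}

From now on $T$ is a properly metrisable space with base point $x_0$. For a metric $d$ on $T$, the closed ball with centre $x$ and radius $r$ is $B^d_r(x)$, and $B^d_r=B^d_r(x_0)$. We write $\nm{\cdot}_\infty$ for the supremum of the modulus over $T^2$.

We use two basic facts about a free space $\free{M,d}$ \cite[Chapter 3]{weaver}. First, $\delta_{x_0}=0$ and $\nm{\delta_x-\delta_y}=d(x,y)$. Second, if $g$ is a Lipschitz map from $M$ into a Banach space and $g(x_0)=0$, then there is a unique operator on $\free{M,d}$ that sends each $\delta_x$ to $g(x)$, and its norm is $\Lip(g)$. We call it the \emph{linearisation} of $g$. Recall also that a Banach space has the MAP if its identity is a pointwise limit of finite-rank operators of norm at most $1$.

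\begin{lemma}[{cf.~\cite[Proposition 2.1]{ST}}]\label{lem:metric}
Let $d\in\cM^T$, and let $\rho$ be a metric on $T$ that is continuous on $T^2$ and satisfies $\nm{\rho-d}_\infty<\infty$. Then $\rho\in\cM^T$.
\end{lemma}

\begin{proof}
A closed $\rho$-ball $B$ is closed in $T$ and $d$-bounded, hence compact. The identity $T\to(T,\rho)$ is continuous, so it is a homeomorphism on $B$. Thus $\rho$ is proper. A $\rho$-convergent sequence lies in such a ball together with its limit, so it converges in $T$.
\end{proof}

Let $\cP$ be the set of finitely supported functions $p\colon T\to[0,1]$ with sum $1$. For $p,q\in\cP$ and $\rho\in\cM^T$, put
\[
\tau(p,q)=\frac12\sum_{a\in T}|p(a)-q(a)|\in[0,1],\qquad \beta(p)=\sum_{a\in T}p(a)\delta_a\in\free{T,\rho}.
\]
The next lemma is the familiar bound for transport cost in terms of total variation.

\begin{lemma}\label{lem:transport}
If $\rho(a,b)\le D$ for all $a\in\supp p$ and $b\in\supp q$, then $\nm{\beta(p)-\beta(q)}\le\tau(p,q)D$.
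\end{lemma}

\begin{proof}
The positive and negative parts of $p-q$ both have sum $\tau(p,q)$. Hence $p-q=\tau(p,q)(p'-q')$ for some $p',q'\in\cP$ with $\supp p'\subseteq\supp p$ and $\supp q'\subseteq\supp q$. It remains to note that $\beta(p')-\beta(q')=\sum_{a,b}p'(a)q'(b)(\delta_a-\delta_b)$ has norm at most $D$.
\end{proof}

Our criterion for the MAP is a version of the easy half of Godefroy's criterion for compact spaces \cite{godefroy}. The logarithmic cut-off, which is needed only when $T$ is not compact, is the one used in \cite{ST}, following \cite[Proposition 5.1]{GK}.

\begin{lemma}\label{lem:map}
Let $\rho\in\cM^T$. Suppose that $g_n\colon (B_n^\rho,\rho)\to\free{T,\rho}$, $n\in\N$, are $L_n$-Lipschitz maps whose ranges span finite-dimensional spaces. If $L_n\to1$ and $g_n(x)\to\delta_x$ for every $x\in T$, then $\free{T,\rho}$ has the MAP.
\end{lemma}

\begin{proof}
Write $|x|=\rho(x,x_0)$. Since $g_n(x_0)\to0$, we may subtract $g_n(x_0)$ and assume that $g_n(x_0)=0$. Then $\nm{g_n(x)}\le L_n|x|$. Put
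\[
h_n(x)=\max\left(0,\,1-\frac{\log(1+|x|)}{\log(1+n)}\right),
\]
and let $G_n=h_ng_n$ on $B^\rho_n$ and $G_n=0$ elsewhere. If $|x|\le|y|$ and $x\in B_n^\rho$, then
\[
G_n(x)-G_n(y)=\bigl(h_n(x)-h_n(y)\bigr)g_n(x)+h_n(y)\bigl(g_n(x)-g_n(y)\bigr),
\]
where the last term is omitted if $y\notin B_n^\rho$. Moreover,
\[
0\le h_n(x)-h_n(y)\le\frac{\rho(x,y)}{(1+|x|)\log(1+n)}.
\]
Thus $\Lip(G_n)\le C_n:=L_n(1+1/\log(1+n))$. As $C_n\to1$ and $h_n\to1$ pointwise, the linearisations of $G_n/C_n$ are finite-rank contractions that converge to the identity at each $\delta_x$, and hence everywhere.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
Let $d\in\cM^T$ and $\epsilon>0$. Put $t_n=\epsilon/n!$, so that $t_n=(n+1)t_{n+1}$, and let $d_1=d$.

Given $d_n\in\cM^T$, cover $T$ by the open $d_n$-balls of radius $t_{n+1}$. Since $T$ is metrisable, there is a locally finite partition of unity $(\lambda_a)_{a\in T}$ in which $\lambda_a$ vanishes outside the ball centred at $a$ \cite[Theorems 5.1.3 and 5.1.9]{engelking}. Define $p^n_x\in\cP$ by $p^n_x(a)=\lambda_a(x)$, and set
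\[
m_n(x,y)=\tau(p^n_x,p^n_y),\qquad d_{n+1}=d_n+(t_n-t_{n+1})m_n.
\]
By local finiteness, $m_n$ is a continuous pseudometric, so $d_{n+1}\in\cM^T$ by Lemma \ref{lem:metric}. Since $0\le m_n\le 1$, the $d_n$ increase to a metric $\rho$ with
\begin{equation}\label{eq:tail}
d_n\le\rho\le d_n+t_n\quad\text{for all }n.
\end{equation}
The convergence is uniform, so $\rho\in\cM^T$ by Lemma \ref{lem:metric}, and $\nm{\rho-d}_\infty\le t_1=\epsilon$.

Define $g_n\colon T\to\free{T,\rho}$ by $g_n(x)=\beta(p^n_x)$. If $a\in\supp p^n_x$ and $b\in\supp p^n_y$, then \eqref{eq:tail} gives
\[
\rho(a,b)\le d_n(x,y)+2t_{n+1}+t_n=d_n(x,y)+\left(1+\frac3n\right)(t_n-t_{n+1}).
\]
By Lemma \ref{lem:transport} and the inequality $m_n\le1$,
\begin{align*}
\nm{g_n(x)-g_n(y)}&\le d_n(x,y)+\left(1+\frac3n\right)(t_n-t_{n+1})m_n(x,y)\\
&\le\left(1+\frac3n\right)d_{n+1}(x,y)\le\left(1+\frac3n\right)\rho(x,y).
\end{align*}
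Also $\rho(a,x)\le t_{n+1}+t_n$ for $a\in\supp p_x^n$, so $\nm{g_n(x)-\delta_x}\le t_{n+1}+t_n\to0$. Finally, only finitely many members of the $n$th partition of unity are non-zero on the compact set $B_n^\rho$, so $g_n(B_n^\rho)$ spans a finite-dimensional space. Lemma \ref{lem:map} yields $\rho\in\cA^{T,1}$.
\end{proof}

For the next proof we quote three results.
\begin{enumerate}
\item Every uncountable Polish space contains a copy of the Cantor space \cite[Section 6]{kechris}.
\item The Cantor space has a compatible metric whose free space fails the AP \cite[Corollary 2.2]{HLP}.
\item A continuous map from a closed subset of a metrisable space into a Banach space extends continuously to the whole space, with values in the convex hull of its range \cite[Theorem 4.1]{dugundji}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
Let $d\in\cM^T$ and $\epsilon>0$. By (1), $T$ contains a Cantor set $K$. Passing to a non-empty relatively clopen subset, we may assume that $K$ has $d$-diameter at most $\epsilon$. By (2) and scaling, $K$ has a compatible metric $e$ of diameter at most $\epsilon$ for which $\free{K,e}$ fails the AP. Take the base point in $K$. By (3), the map $x\mapsto\delta_x$ on $K$ extends to a continuous map $g\colon T\to\free{K,e}$ whose range has diameter at most $\epsilon$. Define
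\[
\sigma(x,y)=\min\bigl(d(x,y),\,d(x,K)+d(y,K)\bigr),\qquad\rho(x,y)=\sigma(x,y)+\nm{g(x)-g(y)}.
\]
Here $\sigma$ is the usual pseudometric that collapses $K$ to a point. It is continuous, satisfies $d-\epsilon\le\sigma\le d$, and vanishes only on $K^2$ and the diagonal. Hence $\rho$ is a continuous metric that equals $e$ on $K^2$, and $\nm{\rho-d}_\infty\le\epsilon$. By Lemma \ref{lem:metric}, $\rho\in\cM^T$.

The map $g$ is $1$-Lipschitz with respect to $\rho$, and its linearisation is a left inverse of the natural operator $\free{K,e}\to\free{T,\rho}$. So $\free{T,\rho}$ contains a complemented copy of $\free{K,e}$, and therefore $\rho\in\cA^T_f$.
\end{proof}

As in \cite{scd}, we obtain residuality by showing that suitable sets of metrics have dense interior. The partitions of unity in \cite{scd} are controlled by the covering dimension. Here we control them by giving the metric a steep jump at a tiny scale. Every nearby metric then admits partitions of unity with very small local slope.

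\begin{proof}[Proof of Theorem \ref{thm:residual}]
For $n\in\N$, let $\cG_n$ be the set of $\rho\in\cM^T$ for which there is a $(1+\frac1n)$-Lipschitz map $g\colon(B_n^\rho,\rho)\to\free{T,\rho}$ whose range spans a finite-dimensional space, and such that $\nm{g(x)-\delta_x}\le\frac1n$ for all $x\in B_n^\rho$. Lemma \ref{lem:map} gives $\bigcap_n\cG_n\subseteq\cA^{T,1}$. It therefore suffices to show that each $\cG_n$ has dense interior.

Fix $n$, $d\in\cM^T$ and $\epsilon\in(0,\frac1{2n})$, and put $r=\epsilon/(7n)$. Choose a finite set $A\subseteq T$ such that the balls $B^d_r(a)$, $a\in A$, cover $B^d_{n+1}$. Set
\[
N=8|A|,\qquad s=r/N,\qquad d'=d+\epsilon\min(1,d/s).
\]
Then $d'\in\cM^T$ by Lemma \ref{lem:metric}, and $\nm{d'-d}_\infty\le\epsilon$. We claim that every $\rho\in\cM^T$ with $\nm{\rho-d'}_\infty<r$ belongs to $\cG_n$. Such a metric satisfies $d-r\le\rho\le d+\epsilon+r$, so that $B_n^\rho\subseteq B^d_{n+1}$, and
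\begin{equation}\label{eq:jump}
\rho(x,y)\ge d(x,y)+\epsilon-r\ge\frac\epsilon2\quad\text{whenever }d(x,y)\ge s.
\end{equation}

For $a\in A$ and $0\le j<N$, define
\[
\varphi_{a,j}(x)=\max\left(0,\,1-\frac2\epsilon\,\rho\bigl(x,B^d_{r+js}(a)\bigr)\right),\qquad u_a=\sum_{j=0}^{N-1}\varphi_{a,j}.
\]
The function $\varphi_{a,j}$ is $\frac2\epsilon$-Lipschitz with respect to $\rho$. It equals $1$ where $d(x,a)\le r+js$, and by \eqref{eq:jump} it vanishes where $d(x,a)\ge r+(j+1)s$. In particular, $u_a(x)=N$ if $d(x,a)\le r$, and $u_a(x)=0$ if $d(x,a)\ge2r$. If $d(x,y)<s$, then the closed interval with endpoints $d(x,a)$ and $d(y,a)$ meets at most two of the intervals $(r+js,r+(j+1)s)$. Hence $\varphi_{a,j}(x)\ne\varphi_{a,j}(y)$ for at most two values of $j$, and
\begin{equation}\label{eq:slope}
|u_a(x)-u_a(y)|\le\frac4\epsilon\,\rho(x,y)\quad\text{whenever }d(x,y)<s.
\end{equation}

For $x\in B_n^\rho$, the vector $u(x)=(u_a(x))_{a\in A}$ has $\ell_1$-norm at least $N$. Put $p_x=u(x)/\nm{u(x)}_1\in\cP$ and $g(x)=\beta(p_x)$. The range of $g$ lies in the span of $\{\delta_a:a\in A\}$. Since $\supp p_x\subseteq B^d_{2r}(x)$, we have $\nm{g(x)-\delta_x}\le\epsilon+3r\le\frac1n$. For the same reason, Lemma \ref{lem:transport} gives
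\begin{equation}\label{eq:main}
\nm{g(x)-g(y)}\le\tau(p_x,p_y)\bigl(d(x,y)+\epsilon+5r\bigr),\qquad x,y\in B_n^\rho.
\end{equation}

If $d(x,y)\ge s$, then $\rho(x,y)\ge\epsilon-r\ge6nr$. By \eqref{eq:jump}, the right-hand side of \eqref{eq:main} is at most $\rho(x,y)+6r\le(1+\frac1n)\rho(x,y)$.

If $d(x,y)<s$, then the last factor in \eqref{eq:main} is at most $\epsilon+6r\le2\epsilon$. The inequality $\bigl\lVert v/\nm v-w/\nm w\bigr\rVert\le2\nm{v-w}/\nm v$, valid for non-zero vectors of any normed space, combines with \eqref{eq:slope} to give
\[
\tau(p_x,p_y)\le\frac{\nm{u(x)-u(y)}_1}{N}\le\frac{4|A|}{N\epsilon}\,\rho(x,y)=\frac{\rho(x,y)}{2\epsilon}.
\]
So in this case $\nm{g(x)-g(y)}\le\rho(x,y)$.

Thus $\rho\in\cG_n$, as claimed. It follows that $d'$ is an interior point of $\cG_n$ within distance $\epsilon$ of $d$, and the proof is complete.
\end{proof}

The finite-rank operators constructed here need not be projections, and our arguments do not decide the following question.

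\begin{problem}
Let $T$ be an infinite properly metrisable space. Is the set of $d\in\cM^T$ for which $\free{T,d}$ has a Schauder basis residual in $\cM^T$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{dalet} A.~Dalet, \emph{Free spaces over some proper metric spaces}, Mediterr. J. Math. \textbf{12} (2015), 973--986.

\bibitem{dugundji} J.~Dugundji, \emph{An extension of Tietze's theorem}, Pacific J. Math. \textbf{1} (1951), 353--367.

\bibitem{engelking} R.~Engelking, \emph{General topology}, 2nd ed., Heldermann, Berlin, 1989.

\bibitem{survey} G.~Godefroy, \emph{A survey on Lipschitz-free Banach spaces}, Comment. Math. \textbf{55} (2015), 89--118.

\bibitem{godefroy} G.~Godefroy, \emph{Extensions of Lipschitz functions and Grothendieck's bounded approximation property}, North-West. Eur. J. Math. \textbf{1} (2015), 1--6.

\bibitem{GK} G.~Godefroy and N.~J.~Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

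\bibitem{GO} G.~Godefroy and N.~Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1681--1687.

\bibitem{HLP} P.~H\'ajek, G.~Lancien and E.~Perneck\'a, \emph{Approximation and Schur properties for Lipschitz free spaces over compact metric spaces}, Bull. Belg. Math. Soc. Simon Stevin \textbf{23} (2016), 63--72.

\bibitem{kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Springer, New York, 1995.

\bibitem{ST} R.~J.~Smith and F.~Talimdjioski, \emph{Lipschitz-free spaces over properly metrisable spaces and approximation properties}, arXiv:2308.14121.

\bibitem{cantor} F.~Talimdjioski, \emph{Lipschitz-free spaces over Cantor sets and approximation properties}, arXiv:2305.07591.

\bibitem{scd} F.~Talimdjioski, \emph{Lipschitz-free spaces over strongly countable-dimensional spaces and approximation properties}, arXiv:2405.19800.

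\bibitem{torunczyk} H.~Toru\'nczyk, \emph{A simple proof of Hausdorff's theorem on extending metrics}, Fund. Math. \textbf{77} (1972), 191--193.

\bibitem{weaver} N.~Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, Hackensack, NJ, 2018.

\end{thebibliography}

\end{document}
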